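\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pre}[1]{{}^{\bullet}\!#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\step}[1]{\mathrel{[#1\rangle}}
\newcommand{\sil}{\Longrightarrow}
\newcommand{\wk}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\rel}{\mathrel{\mathcal{R}}}
\newcommand{\m}{\mathsf{m}}

\title{A Short Proof that Bisimilarity of Open Petri Nets\\ is a Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldan, Corradini, Ehrig, Heckel and K\"onig proved that strong and weak
bisimilarity of open Petri nets, observing either single firings or parallel
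steps, are preserved when nets are glued along a common subnet. We give one
short argument for all four equivalences. It needs neither projections nor
amalgamations of steps, and it allows the common subnet to contain transitions
and closed places. Its only lemma says that a simulating net can silently
prepare the tokens that a context is about to take, and can silently absorb the
tokens that the context has produced.
\end{abstract}

\section*{Introduction}

Open nets~\cite{BCEH} are Place/Transition nets in which an environment may put
tokens into some places and take tokens from some places. They are composed by
gluing along a common subnet. To use such nets as components, one must know
that replacing a component by an equivalent one leaves the behaviour of the
whole system unchanged. This is the main result of Baldan, Corradini, Ehrig,
Heckel and K\"onig~\cite[Theorem~4.5]{BCEHK}, which states that strong and weak
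bisimilarity, based on firings or on steps, are congruences for composition.

Their proof first develops a theory of steps in a composed net. A step is
projected to the two components, each projection is divided into an internal
and an external part, and compatible steps are amalgamated. This theory is
applied to strong step bisimilarity. The argument is then adapted to weak step
bisimilarity, and once more to firing bisimilarity.

Here we prove the same theorem directly. The context is never run as a net of
its own. We regard it as a supply of extra events, which take tokens from
output places of the component and put tokens into its input places. A step of
the composed net is then presented to the component in three stages: the context
takes its tokens, the component acts, and the context delivers its tokens. The
answers to the first and third stage can be made silent, so the answer to the
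second can be executed together with the events of the context. Only
single-token interactions are needed in the two outer stages, and for this
reason firings and steps require no separate treatment.

Sections~\ref{se:nets} and~\ref{se:comp} recall the definitions.
Section~\ref{se:bisim} states and proves the theorem, without appeal to any
outside result, and Section~\ref{se:reconf} derives its consequence for
reconfigurations. The candidate bisimulation and the idea of reordering
interactions both come from~\cite{BCEHK}. These debts and the other related
literature are discussed in Section~\ref{se:concl}.

\section{Open Nets and their Steps}\label{se:nets}

We write $X^\oplus$ for the finite multisets over $X$, with sum $\oplus$ and
empty multiset $0$. Functions are extended additively to multisets. A set
$\Lambda$ of transition labels is fixed throughout.

\begin{defi}[open net]
A (marked) \emph{open net} $Z$ has a set $S_Z$ of places and a disjoint set $T_Z$
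of transitions. Each transition $t$ has a pre-set $\pre{t}\in S_Z^\oplus$, a
post-set $\post{t}\in S_Z^\oplus$ and a label in $\Lambda$. In addition, $Z$ has
an initial marking $\hat u_Z\in S_Z^\oplus$ and two sets
$O_Z^+,O_Z^-\subseteq S_Z$, of \emph{input open} and \emph{output open} places.
\end{defi}

The two sets of open places may overlap, and nets need not be finite. The
letter $x$ always ranges over $\{+,-\}$.

\begin{defi}[events and steps]
The \emph{events} of $Z$ are its transitions and the \emph{interactions} $x_s$,
for $s\in O_Z^x$. The interaction $+_s$ has pre-set $0$ and post-set $s$, while
$-_s$ has pre-set $s$ and post-set $0$. An interaction is its own label, and
this label lies outside $\Lambda$. For a finite multiset $A$ of events and a
marking $w\in S_Z^\oplus$ there is a \emph{step}
\[
  w\oplus\pre{A}\ \step{A}\ w\oplus\post{A}.
\]
It is a \emph{firing} if $A$ is a single event.
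\end{defi}

Two properties can be read off the definition. Steps are \emph{monotone}: if
$u\step{A}v$ then $u\oplus w\step{A}v\oplus w$. They can also be
\emph{serialised}: a step $A\oplus B$ can be replaced by a step $A$ followed by
a step $B$.

\section{Gluing a Component into a Context}\label{se:comp}

\begin{defi}[embeddings and composability]
Let $f:Z_0\to Z$ be a pair of injections, on places and on transitions, which
preserves pre-sets, post-sets, labels and the initial number of tokens in each
place. Let $\inp(f)$, respectively $\out(f)$, be the set of places $s$ of $Z_0$
such that $f(s)$ occurs in the post-set, respectively the pre-set, of a
transition outside the image of $f$. We call $f$ an \emph{embedding} if
\[
  f^{-1}(O_Z^+)\cup\inp(f)\subseteq O_{Z_0}^+
  \quad\text{and}\quad
  f^{-1}(O_Z^-)\cup\out(f)\subseteq O_{Z_0}^- .
\]
Embeddings $f_1:Z_0\to Z_1$ and $f_2:Z_0\to Z_2$ are \emph{composable} if
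\[
  f_j(\inp(f_i))\subseteq O_{Z_j}^+
  \quad\text{and}\quad
  f_j(\out(f_i))\subseteq O_{Z_j}^-
  \qquad\text{for }\{i,j\}=\{1,2\}.
\]
\end{defi}

\begin{defi}[composition]
Given composable $f_1$ and $f_2$, rename places and transitions so that both
maps are inclusions and $Z_1$ and $Z_2$ overlap exactly in $Z_0$. The net
$Z_3=Z_1+_{f_1,f_2}Z_2$ is the union of $Z_1$ and $Z_2$, with the inherited
pre-sets, post-sets, labels and initial numbers of tokens. A place is $x$-open
in $Z_3$ if and only if it is $x$-open in each of $Z_1$, $Z_2$ that contains it.
\end{defi}

This is the explicit construction by which the operation is defined
in~\cite[Proposition~2.3]{BCEHK}. It is also a pushout, but we shall not use
that fact.

We think of $Z_1$ as the context and of $Z_2$ as the component. Let
\[
  P=S_{Z_1}\setminus S_{Z_0}
  \quad\text{and}\quad
  H^x=S_{Z_0}\setminus O_{Z_1}^x
\]
be the private places of the context and the interface places that it hides. A
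marking of $Z_3$ is then a pair $(p,u)\in P^\oplus\times S_{Z_2}^\oplus$, and
\begin{equation}\label{eq:open}
  O_{Z_3}^x=(O_{Z_1}^x\cap P)\ \cup\ (O_{Z_2}^x\setminus H^x).
\end{equation}
Each event of $Z_3$ is of exactly one of two kinds.
\begin{itemize}
\item The \emph{context events} are the transitions in
  $T_{Z_1}\setminus T_{Z_0}$ and the interactions of $Z_1$ at places of $P$. By
  the definition of $\inp$ and $\out$, a multiset $C$ of context events
  satisfies
  \begin{equation}\label{eq:context}
    \pre{C}=(c,a),\quad \post{C}=(d,b),\qquad
    \text{with } a\in\out(f_1)^\oplus \text{ and } b\in\inp(f_1)^\oplus .
  \end{equation}
\item The \emph{component events} are all the transitions of $Z_2$, including
  those of $Z_0$, and the interactions $x_s$ with
  $s\in O_{Z_2}^x\setminus H^x$. They are events of $Z_2$ and do not touch $P$.
\end{itemize}
The sets $P$ and $H^x$, the initial marking $\hat p$ of $P$ and the context
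events depend on $f_1$ alone. They are therefore the same for every component
glued into this context.

\section{Bisimilarity is a Congruence}\label{se:bisim}

\subsection{The Equivalences and the Statement}

Fix a set $\Lambda_\tau\subseteq\Lambda$, and call a transition \emph{silent} if
its label is in $\Lambda_\tau$. The \emph{observation} $\obs(A)$ of a multiset
of events is the multiset of the labels of its non-silent events, interactions
included. We write $u\sil v$ if $v$ is reached from $u$ by zero or more firings
of silent transitions. This relation is transitive and monotone. We write
$u\wk{\ell}v$ if
\[
  u\sil u_1\step{A}u_2\sil v\qquad\text{for some $A$ with }\obs(A)=\ell .
\]
By serialisation, the silent transitions of $A$ can be fired beforehand, one at
a time. So $\wk{0}$ equals $\sil$, and when $\ell$ is a single label the middle
step can be taken to be a firing.

A \emph{correspondence} $\eta$ from $Z$ to $W$ is a pair of bijections
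$\eta^x:O_Z^x\to O_W^x$. It acts on observations by sending $x_s$ to
$x_{\eta^x(s)}$ and fixing $\Lambda$.

\begin{defi}[step and firing bisimilarity]
An \emph{$\mathsf S$-challenge} is any step, and an \emph{$\mathsf F$-challenge}
is a step with at most one event. Let $\m\in\{\mathsf S,\mathsf F\}$ and let
$\eta$ be a correspondence from $Z$ to $W$. A relation
$\mathcal R\subseteq S_Z^\oplus\times S_W^\oplus$ is an
\emph{$\eta$-$\m$-simulation} if, whenever $u\rel v$, each $\m$-challenge
$u\step{A}u'$ of $Z$ has an \emph{answer}
\[
  v\wk{\eta(\obs(A))}v' \ \text{ in $W$,}\qquad\text{with } u'\rel v'.
\]
It is an \emph{$\eta$-$\m$-bisimulation} if, in addition, $\mathcal R^{-1}$ is an
$\eta^{-1}$-$\m$-simulation. We write $Z\approx^\m_\eta W$ if such a
bisimulation relates $\hat u_Z$ to $\hat u_W$.
\end{defi}

These are the weak step and weak firing bisimilarities
of~\cite[Definition~4.3]{BCEHK}. Indeed, as just observed, the answer to a
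firing can be taken to consist of firings, and the empty challenge is answered
by doing nothing. The strong equivalences are the case
$\Lambda_\tau=\emptyset$, in which $\sil$ is equality.

\begin{thm}[congruence]\label{th:main}
Let $f_1:Z_0\to Z_1$, $f_2:Z_0\to Z_2$ and $g_2:Z_0\to W_2$ be embeddings, with
$f_1$ composable both with $f_2$ and with $g_2$. Let $Z_2\approx^\m_\eta W_2$,
where $\m\in\{\mathsf S,\mathsf F\}$, and assume that for all $x$ and all
$s\in S_{Z_0}$
\begin{equation}\label{eq:cons}
  f_2(s)\in O_{Z_2}^x \iff g_2(s)\in O_{W_2}^x,
  \quad\text{and in that case }\ \eta^x(f_2(s))=g_2(s).
\end{equation}
Then $Z_3=Z_1+_{f_1,f_2}Z_2$ and $W_3=Z_1+_{f_1,g_2}W_2$ satisfy
$Z_3\approx^\m_{\eta'}W_3$, where $\eta'$ acts as the identity on open places
coming from $Z_1$ and as $\eta$ on those coming from $Z_2$.
\end{thm}

Condition~\eqref{eq:cons} says that $f_2$ and $g_2$ are consistent with $\eta$.
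In~\cite{BCEHK}, $\eta$ is treated as a single bijection of open places, and
consistency is written as $g_2=\eta\circ f_2$ on the open places of $Z_0$. This
implies~\eqref{eq:cons}, because a place with an open image under an embedding
is itself open. Our formulation also allows $\eta^+$ and $\eta^-$ to disagree,
and open places of $Z_0$ to be closed in the components.

A small example shows the obstacle that the proof must overcome. Let $Z_2$
silently move tokens from an input place to an output place $s$. Let $W_2$ do
the same through an intermediate place $r$. Relating markings with equally many
tokens gives a bisimulation. A context transition with pre-set $2s$ is enabled
at $2s$ but not at the related marking $2r$. So $W_2$ must first bring both
tokens to $s$, and must do so unobserved.

\subsection{Proof of the Congruence Theorem}

The following lemma shows that such a preparation is always possible, and gives
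the dual statement for incoming tokens.

\begin{lem}[exchanging tokens silently]\label{le:tokens}
Let $\mathcal R$ be an $\eta$-$\m$-simulation from $Z$ to $W$. Let
$a\in(O_Z^-)^\oplus$ and $b\in(O_Z^+)^\oplus$ consist of places fixed by
$\eta^-$ and by $\eta^+$, respectively.
\begin{enumerate}
\item[\rm(i)] If $u\oplus a\rel v$, then $v\sil v'\oplus a$ for some $v'$ with
  $u\rel v'$.
\item[\rm(ii)] If $u\rel v$, then $v\oplus b\sil v'$ for some $v'$ with
  $u\oplus b\rel v'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The case $a=0$ is trivial. If $a$ is a single token $s$, the challenge
$u\oplus s\step{-_s}u$ has an answer
$v\sil w\oplus s\step{-_s}w\sil v'$ with $u\rel v'$. Leave the token where it
is: by monotonicity, $v\sil w\oplus s\sil v'\oplus s$. For larger
$a=a_1\oplus a_2$, induction gives $w$ and $v'$ with $u\oplus a_1\rel w$,
$u\rel v'$ and $v\sil w\oplus a_2\sil v'\oplus a_1\oplus a_2$.

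(ii) The case $b=0$ is trivial. If $b$ is a single token $s$, the challenge
$u\step{+_s}u\oplus s$ has an answer
$v\sil w\step{+_s}w\oplus s\sil v'$ with $u\oplus s\rel v'$. Supply the token
from the start: by monotonicity, $v\oplus s\sil w\oplus s\sil v'$. For larger
$b=b_1\oplus b_2$, induction gives $w$ and $v'$ with $u\oplus b_1\rel w$,
$u\oplus b\rel v'$ and $v\oplus b_1\oplus b_2\sil w\oplus b_2\sil v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the three embeddings to be inclusions, as in Section~\ref{se:comp}.
By~\eqref{eq:cons}, $\eta^x$ maps $O_{Z_2}^x\cap S_{Z_0}$ identically onto
$O_{W_2}^x\cap S_{Z_0}$. Since $H^x\subseteq S_{Z_0}$, it restricts to a
bijection from $O_{Z_2}^x\setminus H^x$ to $O_{W_2}^x\setminus H^x$, so $\eta'$
is a correspondence by~\eqref{eq:open}. Moreover, by composability
and~\eqref{eq:cons}, the places of $\out(f_1)$ are output open in $Z_2$ and
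fixed by $\eta^-$, and those of $\inp(f_1)$ are input open in $Z_2$ and fixed by
$\eta^+$.

Let $\mathcal R$ be a bisimulation witnessing $Z_2\approx^\m_\eta W_2$, and put
\[
  \mathcal R'=\{\,((p,u),(p,v)) : p\in P^\oplus,\ u\rel v\,\}.
\]
This relates the initial markings $(\hat p,\hat u_{Z_2})$ and
$(\hat p,\hat u_{W_2})$. The hypotheses are symmetric in $Z_2$ and $W_2$, so it
suffices to show that $\mathcal R'$ is an $\eta'$-$\m$-simulation.

Write the events of an $\m$-challenge of $Z_3$ as $C\oplus A$, with $C$ made of
context events and $A$ of component events. With $a,b,c,d$ as
in~\eqref{eq:context}, the challenge has the form
\[
  (p\oplus c,\ u\oplus a)\ \step{C\oplus A}\ (p\oplus d,\ u'\oplus b),
\]
where $u\step{A}u'$ is an $\m$-challenge of $Z_2$. Suppose that its source is
related to $(p\oplus c,v)$, that is, $u\oplus a\rel v$. In $W_2$ we obtain, in
turn,
\begin{align*}
  &v\sil v_1\oplus a && \text{with } u\rel v_1
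     && \text{[by Lemma~\ref{le:tokens}(i)]}\\
  &v_1\sil v_2\step{B}v_3\sil v_4 && \text{with } u'\rel v_4
     && \text{[answering $u\step{A}u'$]}\\
  &v_4\oplus b\sil v' && \text{with } u'\oplus b\rel v'
     && \text{[by Lemma~\ref{le:tokens}(ii)]}
\end{align*}
where $\obs(B)=\eta(\obs(A))$.

All transitions of $W_2$ belong to $W_3$, and so do the events of $C$. Each
interaction in $B$ is the image under $\eta'$ of an interaction of $Z_3$
occurring in $A$, so it too is an event of $W_3$. By monotonicity, $W_3$ can
therefore perform
\[
  (p\oplus c,\ v)\ \sil\ (p\oplus c,\ v_2\oplus a)\ \step{C\oplus B}\
  (p\oplus d,\ v_3\oplus b)\ \sil\ (p\oplus d,\ v').
\]
Since $\eta'$ fixes $\obs(C)$, the observation is
$\obs(C\oplus B)=\eta'(\obs(C\oplus A))$. Since $u'\oplus b\rel v'$, the two
final markings are related by $\mathcal R'$. This is the required answer.
\end{proof}

The right-to-left implication in~\eqref{eq:cons} served only to show that
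$\eta'$ is a correspondence. It can be dropped whenever that is known for other
reasons.

\section{Behaviour-Preserving Reconfigurations}\label{se:reconf}

A \emph{rule} is a pair of embeddings $l:K\to L$ and $r:K\to R$. It
\emph{rewrites} $Z$ to $Z'$ if, up to isomorphism, $Z=D+_{n,l}L$ and
$Z'=D+_{n,r}R$ for some embedding $n:K\to D$ composable with both $l$ and $r$.
It is \emph{$\m$-behaviour preserving} if $r\circ l^{-1}$ restricts to
bijections $\eta^x:O_L^x\to O_R^x$ and $L\approx^\m_\eta R$. We
recover~\cite[Theorem~6.3]{BCEHK}.

\begin{cor}[reconfigurations preserve behaviour]
If an $\m$-behaviour preserving rule rewrites $Z$ to $Z'$, then
$Z\approx^\m_{\eta'}Z'$ for some correspondence $\eta'$.
\end{cor}

\begin{proof}
As $l$ and $r$ are injective and $\eta^x$ is a bijective restriction of
$r\circ l^{-1}$, we have $l(s)\in O_L^x$ exactly when $r(s)\in O_R^x$, and then
$\eta^x(l(s))=r(s)$. So Theorem~\ref{th:main} applies with $f_1=n$, $f_2=l$ and
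$g_2=r$.
\end{proof}

\section{Conclusions and Related Work}\label{se:concl}

We have derived the congruence theorem for open nets from the monotonicity and
serialisability of steps, using one lemma and no distinction of cases between
the four equivalences.

The closest work is~\cite{BCEHK}, together with its conference
version~\cite{CALCO}, and we know of no other proof of the full theorem. Two of
our ingredients are taken from~\cite{BCEHK}. The relation $\mathcal R'$ is the
one used there, written in different coordinates. The observation that token
removals can be delayed and token additions advanced appears in the proof of its
Theorem~4.9, where it reduces the firing case to the step case. The half about
additions also appears in its Lemma~5.3, on up-to techniques.

Our contribution is to apply that observation first, to every step, and to see
that the rest of the machinery then becomes unnecessary. In~\cite{BCEHK} the
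component answers a single step that mixes its own events with interactions
standing for the context. The answer has to be taken apart again, and a matching
step of $Z_1$ has to be built and shown to be enabled. In our proof the tokens
for the context are set aside before the component answers, so enabledness is
immediate, and a transition of the interface is counted once, as a transition of
the component. Thus the projection and amalgamation results of~\cite{BCEHK}
(Lemmas~1.10 and~1.11, Proposition~2.1, and Lemmas~3.1, 3.3 and~4.6) are not
needed, and one argument replaces the proofs of its Theorems~4.7--4.9.

Several underlying ideas are older. As noted in~\cite{BCEHK}, interactions
correspond to Vogler's pseudo-transitions~\cite{Vogler} and to the universal
context of Nielsen, Priese and Sassone~\cite{NPS}, and Vogler already translates
a firing of a composed net into a sequence of such events. Commutation
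properties like those behind Lemma~\ref{le:tokens} are familiar from
asynchronous communication, and were axiomatised by Selinger~\cite{Selinger}.
Baldan, Bonchi, Gadducci and Monreale~\cite{BBGM} show that the interleaving and
concurrent versions of a weak equivalence coincide for asynchronous systems,
with Petri nets among their examples. No such collapse is available here, since
firing and step bisimilarity differ once transitions are
observable~\cite[Section~4.1]{BCEHK}.

Finally, congruence results have been obtained in neighbouring settings.
Milner~\cite{Milner} and Sassone and Soboci\'nski~\cite{SS} derive them from the
theory of reactive systems. Their results concern strong firing bisimilarity,
without shared transitions and without a distinction between input and output
places. Bruni, Melgratti, Montanari and Soboci\'nski~\cite{BMMS} treat nets with
boundaries, which are composed by synchronisation on ports, and whose weak
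semantics is a different notion from the one considered here.

\end{document}
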